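\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Generating a finite monolithic group by changing a single element}
\author{Claude}
\date{Autonomous unpublished manuscript}

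\begin{document}

\begin{abstract}
Let $G$ be a finite group with a unique minimal normal subgroup $N$, and assume that $N$ is non-abelian. We prove that if $H\neq 1$ is a subgroup and $G=\gen{H,y}N$, then $G=\gen{H,z}$ for some $z\in Ny$. Thus, in the lifting theorem of Lucchini and Menegazzo, all generators but one can be prescribed. Moreover, the proportion of suitable elements $z$ is bounded below by an absolute positive constant, unless the simple factors of $N$ are alternating and $H$ normalizes all of them. We deduce a description of the elements of $G$ that lie in a generating set of minimal size, and a conjecture of Lucchini and Medina Capilla on the maximal subgroups of arbitrary finite groups.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $d(G)$ be the least number of elements that generate $G$. Questions on generating sets are usually reduced to \emph{monolithic} groups, those with a unique minimal normal subgroup $N$. When $N$ is non-abelian, the basic tool is a theorem of Lucchini and Menegazzo \cite{lm}: if $d\geq2$ and $G=\gen{g_1,\dots,g_d}N$, then the $g_i$ can be multiplied by elements of $N$ so as to generate $G$. Its proof alters two of the $g_i$. This is an obstacle in exchange problems such as those of \cite{lmc}, where the generators have to be kept under control. We answer the following question: {\sl is it enough to alter one generator, chosen in advance?}

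\begin{definition}
Let $G$ be monolithic with socle $N$, and let $H\le G$ and $y\in G$ satisfy $G=\gen{H,y}N$. We write $P(H,y)$ for the proportion of $z\in Ny$ such that $G=\gen{H,z}$.
\end{definition}

If $N$ is non-abelian then $G$ is not cyclic, so $P(1,y)=0$. There is no other obstruction.

\begin{theorem}\label{main}
Let $G$ be a finite monolithic group with non-abelian socle $N$. If $1\neq H\le G$ and $G=\gen{H,y}N$, then $G=\gen{H,z}$ for some $z\in Ny$.
\end{theorem}

\begin{theorem}\label{prob}
In the situation of Theorem \ref{main}, write $N=S^n$ with $S$ simple.
\begin{enumerate}
\item If $H$ does not normalize every simple factor of $N$, then $P(H,y)\geq1/18$.
\item If $S$ is not alternating, then $P(H,y)\geq\varepsilon$, where $\varepsilon>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

The exception is necessary: a $3$-cycle and a random element of $A_k$ generate a transitive group with probability tending to $0$. Theorem \ref{main} also fails for primitive groups with abelian socle, as we show in Section \ref{appl}.

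Several special cases are known. For simple $G$, Theorem \ref{main} is the $\frac32$-generation theorem of Guralnick and Kantor \cite{gk}. For cyclic $G/N$ it follows from the work of Burness, Guralnick and Harper on spread \cite{bgh}. Fulman, Garzoni and Guralnick \cite{fgg} proved Theorem \ref{prob}(2) for sufficiently large almost simple groups of Lie type. They also announce the almost simple case of Theorem \ref{main} as further work of Burness, Guralnick and Harper, obtained by a variant of the proof in \cite{bgh}; this case is applied to generating graphs in \cite{ln}. When no generator is prescribed, the analogue of Theorem \ref{prob} is due to Detomi and Lucchini \cite{dl}.

Section \ref{mono} passes from almost simple groups to all monolithic groups. If $H$ moves a simple factor, then a single element of $Ny$ supplies two independent random automorphisms of $S$. We bound the remaining ways of failing to generate in terms of the number of factors moved, uniformly in $n$.

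We know of no published proof of the almost simple case, so we give one in Section \ref{as}. It takes the cyclic case from \cite{bgh} and needs no further machine computation. For most classical groups it is constructive. We choose $z$ so that one of its powers is an element $t$ of very small support, and then conjugate a given $x\in H$ so that $t^x$ lies in a favourable position.

We record two consequences.

\begin{corollary}\label{isol}
Let $G$ be a finite monolithic group with non-abelian socle $N$, and let $d\geq2$. An element $x\neq1$ occurs in a generating $d$-tuple of $G$ if and only if $xN$ occurs in a generating $d$-tuple of $G/N$.
\end{corollary}

For a maximal subgroup $M$ of a finite group $G$, let $\mathscr D_M(G)$ be the largest number of elements of $M$ in a generating set of $G$ of size $d(G)$. Lucchini and Medina Capilla \cite{lmc} proved that $\mathscr D_M(G)\geq d(G)-2$ and conjectured the following.

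\begin{corollary}\label{conj}
$\mathscr D_M(G)=d(G)-1$ for every maximal subgroup $M$ of every finite group $G$.
\end{corollary}

\section{Proof of Theorems \ref{main} and \ref{prob}}\label{mono}

In this section we assume the following statement, which is proved in Section \ref{as}.

\begin{prop}\label{key}
Let $S$ be a non-abelian finite simple group and let $x,y\in\Aut S$ with $x\neq1$. Then $\gen{x,z}\geq S$ for some $z\in Sy$.
\end{prop}

We also use four facts about a non-abelian finite simple group $S$.
\begin{enumerate}
\item[(F1)] For $\alpha,\beta\in\Aut S$, at least $53/90$ of the pairs in $S\alpha\times S\beta$ generate a group containing $S$ \cite{mqr,dl}.
\item[(F2)] $|\Out S|\le\log_2|S|$ and $|\Out S|\le|S|/30$, by the tables in \cite{atlas}.
\item[(F3)] Every element of $A=\Aut S$ has at most $|S|/2$ square roots in $A$.
\item[(F4)] If $S$ is not alternating, the proportion of suitable $z$ in Proposition \ref{key} is at least an absolute constant $\varepsilon_0>0$.
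\end{enumerate}
For (F3), the Frobenius--Schur formula bounds the number of square roots by $\sum_\chi\chi(1)\le(k(A)|A|)^{1/2}$, and the class number satisfies $k(A)\le|A|^{0.41}$ \cite[Theorem 9.1]{fg}. The inequality $|A|^{0.705}\le|S|/2$ follows from (F2) if $|S|\geq4080$, and is checked directly for the seven smaller groups. Fact (F4) is \cite[Theorem 1.1]{fgg} for large groups of Lie type, and Proposition \ref{key} covers the finitely many other groups.

We may now assume $n\geq2$. Write $N=S_1\times\dots\times S_n$, and let $\pi\colon G\to\Sym(n)$ be the action on the factors. Choose $z\in Ny$ uniformly at random and put $J=\gen{H,z}$, so that $JN=G$. The $n$ isomorphisms $S_i\to S_{iy}$ induced by $z$ are independent. Each is uniform among those which differ from the one induced by $y$ by an inner automorphism.

Call $J$ \emph{full} if $N_J(S_1)$ induces all inner automorphisms of $S_1$. Call $J$ \emph{linked} if it normalizes a product $\prod_{B\in\Phi}D_B$, where $\Phi$ is a block system for $G\pi$ with blocks of size at least $2$ (possibly a single block) and $D_B$ is a full diagonal subgroup of $\prod_{i\in B}S_i$. If $J$ is full, the projections of $J\cap N$ to the factors are all trivial or all surjective. Hence a full $J\neq G$ is linked or is a complement to $N$.

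In the next three lemmas we assume $H\pi\neq1$. We fix $x\in H$ such that $x\pi$ has prime order $r$, and let $m$ be the number of points that it moves.

\begin{lemma}\label{full}
$J$ is full with probability at least $53/90$.
\end{lemma}

\begin{proof}
Form a graph on the $H$-orbits in $\{1,\dots,n\}$, with one edge from the orbit of $i$ to that of $iy$ for each $i$. It is connected and has $n$ edges and at most $n-1$ vertices. So at least two edges lie outside a spanning tree. For each of these two edges take a closed path, based at the orbit of $1$, which uses that edge once and otherwise stays in the tree. The paths give two words in $H$ and $z$ which normalize $S_1$. Once the isomorphisms on all other edges are fixed, these words induce independent uniform elements of two cosets of $S$ in $\Aut S$. Apply (F1).
\end{proof}

\begin{lemma}\label{linked}
$J$ is linked with probability at most $1/2$ if $m=2$, and at most $7/20$ if $m>2$.
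\end{lemma}

\begin{proof}
It suffices to consider minimal block systems $\Phi$. Fix a point moved by $x$. Its block contains a second point moved by $x$, and these two points determine $\Phi$. So there are at most $m-1$ systems.

Fix $\Phi$, with blocks of size $b$, and two points $i,j$ in one block. If $J$ normalizes a product of diagonals over $\Phi$, then the $N$-orbit $\mathcal O$ of that product is $G$-invariant. By minimality of $\Phi$, a $G$-invariant orbit is determined by the isomorphism $S_i\to S_j$ that it defines up to inner automorphisms. So there are at most $|\Out S|$ such orbits. Each member of $\mathcal O$ is normalized by $z$ with probability $1/|\mathcal O|$. Hence $\Phi$ contributes at most $\sum_{\mathcal O}\fpr(x,\mathcal O)$, where $\fpr$ denotes the proportion of fixed points.

The ratio $\fpr(x,\mathcal O)$ is a product of factors, one for each cycle of $x$ on $\Phi$. Consider a cycle whose blocks contain $u>0$ points moved by $x$.
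\begin{itemize}
\item If the cycle has length $r$, one diagonal determines the others. The factor is at most $|S|^{-(b-1)(r-1)}$.
\item If it is a single block, a fixed diagonal is determined by the automorphism that $x$ induces on it and by its projection to a set of representatives of the $x$-orbits. The automorphism lies in a given coset of $S$, and is determined if $x$ fixes a point of the block. The factor is therefore at most $|S|^{-u(1-1/r)}$ if $u<b$, and at most $|S|^{1-b(1-1/r)}$ if $u=b$.
\end{itemize}
These bounds are at most $|S|^{-\max(1,u/4)}$, unless the cycle is a single block $\{i,j\}$ whose points are interchanged by $x$. In that case let $x_i\colon S_i\to S_j$ and $x_j\colon S_j\to S_i$ be induced by $x$. The graph of $\theta\colon S_i\to S_j$ is fixed if and only if $(\theta x_j)^2=x_ix_j$. By (F3) the factor is at most $1/2$, even after summation over $\mathcal O$.

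At most one system has all moved points in blocks of this last kind, and it contributes at most $2^{-m/2}$; this requires $m$ to be even. By (F2), any other system contributes at most $\frac1{30}\min(1,2^{(4-m)/2})$, so the other systems contribute at most $1/10$ together. For $m=2$ there is only one system. The lemma follows.
\end{proof}

\begin{lemma}\label{compl}
The probability that $J$ is a full complement which is not linked is at most $1/30$ if $m\le3$, and at most $1/14$ if $m\geq4$.
\end{lemma}

\begin{proof}
Let $J$ be such a complement. The group $J\cap\ker\pi$ is soluble and normal in $J$, so by fullness it centralizes every $S_i$ and is trivial. Thus we may identify $J$ with $P=G\pi$. A subscript $1$ on a subgroup of $P$ will denote the stabilizer of the point $1$.

The $N$-class of $J$ is determined by the action $\phi\colon P_1\to\Aut S_1$, taken up to inner automorphisms \cite{asc}. This map does not extend to any subgroup $L>P_1$. Indeed, if it did, then $L$ would normalize the diagonal consisting of the elements $\prod_{P_1w\subseteq L}(s^{\phi(w)^{-1}})^w$ with $s\in S_1$, and $J$ would be linked.

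If $1\neq M\trianglelefteq P$, it follows that $\phi(M_1)\neq1$, as otherwise $\phi$ would extend to $P_1M$. So $\phi(M_1)\geq S$. Hence $P$ has a unique minimal normal subgroup $M$, and $C_P(M)=1$. Let $\Delta$ be the $M$-orbit of $1$. If $\phi$ were non-trivial on the kernel of $M$ on $\Delta$, it would be the conjugation action on a simple factor of $M$, and would again extend to $P_1M$. So $\phi$ is the action of $P_1$ on a simple chief factor within the group $M_1^\Delta$ induced on $\Delta$.

Let $\kappa$ be the number of non-abelian composition factors of $M_1^\Delta$. By the Jordan--H\"older theorem there are at most $\kappa|\Out S|$ classes of complements to consider. In each class at most $|C_N(x)|\le|N||S|^{-m/2}$ members contain $x$, and each member contains one element of $Ny$. So the probability is at most
\begin{equation}\label{kap}
\kappa\,|\Out S|\,|S|^{-m/2}\le\frac{\kappa}{30\cdot60^{m/2-1}}.
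\end{equation}

If $m\le3$, the normal closure of $x\pi$ is the product of the symmetric or alternating groups on its orbits, and $\kappa\le1$. For $m\geq4$ it suffices, by \eqref{kap}, to show $\kappa\le8m^2$. Note that a permutation group of degree $k$ has at most $k/2$ non-abelian composition factors, since each has order divisible by $4$.

Let $T$ be a simple factor of $M$ acting non-trivially on $\Delta$. Some conjugate $x'$ of $x\pi$ does not centralize $T$, so $T$ contains a non-trivial commutator $g=[[x',t],t']$ with $t,t'\in T$. It moves at most $4m$ points. The $T$-orbits in $\Delta$ are equivalent; say there are $a$ of them. In each, $T$ acts primitively on a system of $D\geq5$ blocks of size $b$, and $g$ moves $\nu$ of these blocks, where $ab\nu\le4m$. If $T\neq A_D$, then $\nu\geq2(\sqrt D-1)\geq\sqrt D$ by \cite[Corollary 3]{lsa}. In that case, and also if $D\le4m$, we get $|\Delta|=abD\le16m^2$ and $\kappa\le8m^2$. Otherwise $T=A_D$ and $b<D-1$, so $b=1$. Then $M_1=A_{D-1}\times C_M(T)_1$, and $C_M(T)^\Delta$ acts faithfully on the set of $T$-orbits. Hence $\kappa\le1+a/2\le8m^2$.
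\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{prob}]
If $H\pi\neq1$, Lemmas \ref{full}--\ref{compl} show that $J\neq G$ with probability at most $\frac{37}{90}+\frac12+\frac1{30}=\frac{17}{18}$.

Now let $H\pi=1$, so that we may take $y\pi=(1,2,\dots,n)$. Fix $x\in H$ acting non-trivially on exactly $m\geq1$ factors, including $S_1$. Identify $S_i$ with $S=S_1$ by means of $z^{i-1}$. Then $x=(x_1,\dots,x_n)$ and $z^n=(\alpha,\dots,\alpha)$. Here $x_1$ is fixed, while $x_2,\dots,x_n,\alpha$ are independent, each $x_i$ being uniform in an $S$-class and $\alpha$ in a coset of $S$.

By Proposition \ref{key} we can fix $\alpha$ with $\gen{x_1,\alpha}\geq S$. Then $J$ is full, and it is not a complement because $J\cap\ker\pi$ is insoluble. If $J\neq G$, it is linked along blocks of some prime size $b$. Invariance of the diagonals under $z$ and $x$ gives $\theta\in\Aut S$ with
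\begin{equation}\label{per}
\theta^b=\alpha^{-1},\qquad x_{i+n/b}=x_i^\theta\quad(1\le i\le n-n/b).
\end{equation}
In particular $b$ divides $m$, so this cannot happen if $m=1$. As $\theta$ centralizes $\alpha$, it is determined by $x_{1+n/b}$. Non-trivial $S$-classes have at least $5$ elements, so for $m\geq3$ the conditional probability of \eqref{per} is at most $\sum_{b\mid m}5^{-(m-m/b-1)}\le1/5$. With (F4), this proves both theorems for $m\neq2$.

Let $m=2$, and suppose that \eqref{per} holds for every $x_{1+n/2}$ in its class $\cC$. Let $C$ be the stabilizer of $x_1^S$ in $C_{\Aut S}(\alpha)$. The automorphisms which centralize $\alpha$ and send $x_1$ into $\cC$ form a coset $C\theta$, and each is determined by the image of $x_1$. So $C$ is regular on $x_1^S$, and all elements of $C\theta$ have the same square. Thus $\theta$ inverts $C$, and $C$ is abelian.

The group $SC$ is faithful on every block system of $x_1^S$ with more than one block, so $C$ is regular on every such system. Hence $SC$ is primitive. By Li's classification of primitive groups with an abelian regular subgroup \cite{li}, $S$ is $A_k$ on $k$ points, $L_k(q)$ on points or hyperplanes, $L_2(11)$ on $11$ points, or $M_k$ on $k\in\{11,12,23\}$ points. In none of these cases is the point stabilizer $C_S(x_1)$ centralized by a non-trivial automorphism. This contradiction proves Theorem \ref{main}, and gives $P(H,y)\geq|S|^{-2}$ when $m=2$.

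Finally, at most $|\Aut S|$ pairs $(x_{1+n/2},\alpha)$ satisfy \eqref{per}. So for non-alternating $S$ we also have $P(H,y)\geq\varepsilon_0-|\Out S|/|x_1^S|$. The last term tends to $0$ as $|S|\to\infty$, since $|x_1^S|$ is at least the minimal degree of a permutation representation of $S$. Theorem \ref{prob} follows.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{as}

\subsection{Reductions and tools}

Put $G=\gen{S,x,y}$ and $J=\gen{x,z}$. We may assume that $x$ has prime order. We may also conjugate $x$ by $S$, conjugate the pair $(x,y)$ by $\Aut S$, and replace $y$ by $x^iy$ or by a power coprime to $|G|$. Standard facts on automorphisms are taken from \cite[Sections 2.5 and 4.5--4.9]{gls}.

Suppose that $G/S$ is cyclic. We may assume that $Sy$ generates it. By \cite[Theorems 1 and 3]{bgh}, every non-trivial element of $G$ lies in a generating pair, and for $G\neq\Sym(6)$ the second element can be taken from one fixed class. That class generates $G/S$, so a suitable power of it lies in $Sy$. For $\Sym(6)$, if $\gen{x,z}=G$ then $z$ or $xz$ is odd.

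So from now on \emph{$G/S$ is not cyclic}. Then $x,y\notin S$, and $S$ is a classical group, $E_6^\pm(q)$ or $E_7(q)$, with $q=p^f$. If $S$ is $L_2(q)$, symplectic, odd-dimensional orthogonal or $E_7(q)$, then $q$ is an odd square and $\Out S=C_2\times C_f$.

We may assume that $y$ induces $\lambda\mapsto\lambda^{q_0}$ on $\F_q$, where $q=q_0^e$. Passing to $xy$ if necessary, we also assume that \emph{$e$ is even whenever $x$ induces an automorphism of order $2$ on $\F_q$}. In particular, if $\Out S=C_2\times C_f$, then $x$ is an involution and $e$ is even. We call $\lambda$ a \emph{generator} if $\F_p(\lambda)=\F_q$. Every coset of the squares in $\F_q^*$ contains a generator. We write $\omega(f)$ for the number of prime divisors of $f$, and $J_k$ for a unipotent Jordan block of size $k$.

The next lemma is standard; compare \cite{fgg} and \cite{gur}.

\begin{lemma}\label{count}
\begin{enumerate}
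\item Let $M$ be a core-free maximal subgroup of $G$. The proportion of $z\in Sy$ for which $J$ lies in a conjugate of $M$ is at most $\fpr(x,G/M)$.
\item If some $z\in Sy$ lies in at most two core-free maximal subgroups of $G$, then Proposition \ref{key} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Each conjugate of $M$ contains a proportion $1/|G:M|$ of $Sy$, which gives (1). For (2), suppose that $x^S\subseteq M_1\cup M_2$ with $M_1,M_2$ core-free. Then $\gen{x^S\setminus M_2}$ is a non-trivial subgroup of $M_1$ normalized by every element of $x^S$, and hence by $S$. This is absurd.
\end{proof}

We use Shintani descent, as in \cite{bgh}, in the following form.

\begin{lemma}\label{desc}
Let $F$ and $y$ be commuting Steinberg endomorphisms of a connected algebraic group $\mathbf L$. If $y'\in\mathbf Ly$ and $F'\in\mathbf LF$ commute in the semidirect product, then $(y',F')$ is $\mathbf L$-conjugate to $(z,F)$ for some $z\in\mathbf L^Fy$.
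\end{lemma}

\begin{proof}
By the Lang--Steinberg theorem, $F'$ is $\mathbf L$-conjugate to $F$.
\end{proof}

Put $s_1=y^eF^{-1}$. For any $s\in\mathbf L^ys_1$ we may take $y'=y$ and $F'=s^{-1}y^e$. We then say that $z$ \emph{descends to} $s$; the pair $(z,z^eF^{-1})$ is conjugate to $(y,s)$.

For example, let $y$ be a semilinear map of an $\F_q$-space $V$. Extend it $q_0$-semilinearly to $\bar V=V\otimes\bar\F_p$, with fixed $\F_{q_0}$-space $V_0$. Then $s$ acts on $V_0$, the linear map $z^e$ of $V$ is conjugate to $s$, and the $z$-invariant subspaces of $V$ correspond to the $s$-invariant subspaces of $V_0$. If $y$ is a semisimilarity of a form, a multiple of that form is defined on $V_0$.

For transvections $t,t'$, let $\wt(t,t')=\tr((t-1)(t'-1))$ be their \emph{weight}, and call them \emph{opposite} if it is non-zero. If $t=1+g\otimes v$, we call the vector $v$ its centre and the functional $g$ its axis. A set of transvections generates an absolutely irreducible group if its centres span $\bar V$, its axes span $\bar V^*$, and it is connected under opposition. For this criterion, and for the next theorem and its history, see \cite{eb}.

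\begin{theorem}[Kantor \cite{kan}, Wagner, Zalesskii--Serezhkin]\label{trans}
For $n\geq3$, a finite irreducible subgroup of $\SL_n(\bar\F_p)$ generated by transvections is conjugate to $\SL_n(q')$, $\SU_n(q')$ or $\Sp_n(q')$, or else $p=2$ and it is conjugate to one of the following:
\begin{enumerate}
\item $\mathrm O_n^\pm(q')$, or $\Sym(n+1)$ or $\Sym(n+2)$ inside $\Sp_n(2)$;
\item a monomial group $C_a^{n-1}\rtimes\Sym(n)$, with $a>1$ odd;
\item $3.A_6<\SL_3(4)$ or $3.U_4(3).2<\SU_6(2)$.
\end{enumerate}
\end{theorem}

In the four classical families the weights generate $\F_{q'}$. The groups in (2) and (3) preserve no symplectic form. For classical $S$ we identify $J$ with its full preimage when we work with matrices.

\subsection{Some groups of small rank}

\begin{lemma}
Proposition \ref{key} holds for $L_2(q)$ and $L_3(4)$.
\end{lemma}

\begin{proof}
Let $S=L_2(q)$. Then $G\geq\mathrm{PGL}_2(q)$, and $x$ is a field or diagonal involution. By \cite[Tables 8.1 and 8.2]{bhr}, the core-free maximal subgroups are the normalizers of the Borel subgroups, of the two kinds of maximal torus, and of $L_2(q')$ with $q'=q^{1/r}$ for an odd prime $r$. There is one class of each. The fixed point ratios are, in this order,
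\begin{align*}
&\tfrac{\sqrt q+1}{q+1},\quad\tfrac2{q+1},\quad0,\quad\tfrac{\sqrt{q'}(q'+1)}{\sqrt q(q+1)}&&(x\text{ field}),\\
&0,\quad\tfrac1q,\quad\tfrac{q+3}{q(q-1)},\quad\tfrac{q'(q'-1)}{q(q-1)}&&(x\text{ diagonal}).
\end{align*}
Their sum is at most $\frac{\sqrt q+1}{q+1}+\frac{2+2\omega(f)}q<1$, and Lemma \ref{count}(1) applies.

Let $S=L_3(4)$. Since $G/S$ does not lie in the cyclic subgroup of index $2$ of $\Out S$, we may take $y$ to be the field automorphism or the inverse-transpose map. Put $z=gy$, where $g\in C_S(y)$ has order $7$ or $5$ respectively. By \cite{atlas}, a core-free maximal overgroup of $z$ meets $S$ in $N_S(\gen g)$ or $L_2(7)$ in the first case. In the second it meets $S$ in the stabilizer of the unique antiflag fixed by $g$, or in $A_6$. There are three classes of $L_2(7)$ and three of $A_6$. Each has one member containing $g$, and $z$ fixes one class of the three. So Lemma \ref{count}(2) applies.
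\end{proof}

\begin{lemma}
Proposition \ref{key} holds if $S=\mathrm P\Omega_8^+(q)$ and $G$ induces a symmetry of order $3$ of the Dynkin diagram.
\end{lemma}

\begin{proof}
By \cite[Table 8.50]{bhr}, $G$ has two classes of parabolic maximal subgroups and at most $15+\omega(f)$ other classes of core-free maximal subgroups. For the former, $\fpr(x,G/M)\le4/(3q)$ by \cite[Theorem 1]{lsa}. The latter are non-subspace subgroups, and $\fpr(x,G/M)<|x^G|^{-3/8}$ by \cite[Theorem 1]{bur}. Also $|x^G|\geq3q^3(q^4-1)/(2,q-1)$, the minimum being attained by reflections. For $q\geq4$ the sum of these bounds is less than $1$; for $q=4$ it is less than $\frac23+\frac{16}{57}$.

Let $q\le3$, and let $g\in G_2(q)$ have prime order $q^2+q+1$. It is centralized by a maximal torus and by the graph automorphisms, so its centralizer covers $\Out S$. Hence $g\in\gen z$ for some $z\in Sy$. In the same table, at most two classes have order divisible by $|g|$, namely those of type $G_2(q)$ and $\GL_3(q)\times\GL_1(q)$. Their members contain a conjugate of the Sylow normalizer $N_S(\gen g)=\gen g.6$. So $g$ lies in one member of each class, and Lemma \ref{count}(2) applies.
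\end{proof}

\begin{lemma}
Proposition \ref{key} holds for $E_6^\pm(q)$ and $E_7(q)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{lls}, all fixed point ratios are at most $(q^4-q^2+1)^{-1}$ for $E_6(q)$, and at most $(q^6-q^3+1)^{-1}$ for ${}^2E_6(q)$ and $E_7(q)$.

For $E_6^\pm(q)$, as $\Out S$ is not cyclic, either $q\geq4$ or $S={}^2E_6(2)$. The tables of \cite{cra} give fewer than $200+3\omega(f)$ classes of core-free maximal subgroups, and fewer than $20$ for ${}^2E_6(2).\Sym(3)$. So Lemma \ref{count}(1) applies.

Let $S=E_7(q)$. A Singer element of the Levi subgroup $\SL_7(q_0)$ of $E_7(q_0)$ has odd order $c=(q_0^7-1)/(q_0-1)\geq1093$. No root vanishes on it, so its centralizer in the adjoint group over $\F_{q_0}$ is a torus of order $q_0^7-1$. This torus meets both cosets of the simple group. By descent, there is $z\in Sy$ of order divisible by $c$ with $|C_S(z)|<q_0^7\le q^{7/2}$.

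By \cite[Theorem 8]{lse}, apart from at most $100+2\omega(f)$ classes, a core-free maximal subgroup is almost simple with one of the following socles: a group from a finite list, whose automorphisms have order less than $100$; a group in characteristic $p$ of untwisted rank at most $3$ over a field of order at most $9$; or $L_2(q')$ or ${}^2G_2(q')$ with $q'\le776$. None of these subgroups has an element of order $c$. Since $(100+2\omega(f))/(q^6-q^3+1)<q^{-7/2}$ for $q\geq9$, Lemma \ref{count}(1) shows that some $S$-conjugate of $z$ is suitable.
\end{proof}

\subsection{Symplectic groups}

Let $S=\mathrm{PSp}_{2m}(q)$ with $m\geq2$. Then $x$ is a diagonal or field involution.

Suppose that $x$ is diagonal. We may take $y$ to be a field automorphism. Let $z$ descend to $J_2\perp s'$, with $s'\in\Sp_{2m-2}(q_0)$ irreducible, and let $V=V_1\perp W$ be the corresponding decomposition. Then $\gen z$ contains a transvection $t$ with centre $v_t\in V_1$, and the semisimple part $z_s$ of $z^e$.

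Choose a vector $u$ which is not an eigenvector of $x$. By Witt's lemma we can conjugate $x$ so that $v_tx=v_1+w$, where $0\neq v_1\in V_1$ satisfies $(v_t,v_1)=(u,ux)$, and $0\neq w\in W$ is arbitrary. Put $t'=t^x$. The weight $\wt(t',t'^{z_s})$ is a non-zero constant times $(w,wz_s)^2$. The quadratic form $(w,wz_s)$ is non-degenerate, so we can choose $w$ to make this weight a generator.

The centres of the $z$-conjugates of $t'$ span a space containing $v_t^\perp$. As $t'$ is opposite to a transvection of $J$, so is its conjugate $t$; call that transvection $t''$. Then $t''$ is opposite to some $z$-conjugate of $t'$. So the connected component of $t$ among the transvections of $J$, being $z$-invariant, contains $t''$ and all $z$-conjugates of $t'$. Its centres span $V$, and Theorem \ref{trans} gives $J\geq\Sp(V)$.

Now let $x$ be the standard field involution, with $q=q_1^2$. Let $e_i,f_i$ be a symplectic basis and $\zeta$ a primitive element of $\F_q$. Let $h$ fix each $e_i$ and multiply each $f_i$ by $\zeta$. As $G/S$ is not cyclic, $y\in S\sigma h$ for a field automorphism $\sigma$. Let $c$ be the map $e_1\mapsto\dots\mapsto e_m\mapsto f_1\mapsto\dots\mapsto f_m\mapsto-e_1$, and let $u\neq1$ be an element of the root subgroup $X_{\varepsilon_1-\varepsilon_2}$ inverted by $x$. Put $z=\sigma chu$.

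Then $xx^z=h^{1-q_1}u^2$ is a product of commuting elements of coprime orders. So $J$ contains $h^{1-q_1}$, $u$ and $\sigma ch$. The last element permutes transitively the root subgroups for the roots $\pm(\varepsilon_i-\varepsilon_{i+1})$ and $\pm(\varepsilon_1+\varepsilon_m)$. The first acts on $X_{\varepsilon_1+\varepsilon_m}$ as a scalar of order $q_1+1$, which is a generator. So $J$ contains all these root subgroups. As $p$ is odd, they generate $\Sp(V)$.

\subsection{Linear and unitary groups}

Let $S=L_n^\epsilon(q)\neq L_3(4)$, where $n=3$ or $n\geq5$. The case $n=4$ is treated with the orthogonal groups. Two opposite root subgroups of transvections generate a \emph{fundamental} subgroup $\SL_2(q)$. The pairs of opposite transvections of a given weight form a single $S$-orbit.

\begin{lemma}\label{opp}
Let $a$ be a non-scalar element of $\GL_k^\epsilon(q)$ with $k\geq2$, or an automorphism of $S$ of prime order which is not inner-diagonal. Then some root subgroup $X$ is opposite to $X^a$, unless $a$ is a graph involution of symplectic type. In that case $a$ interchanges two commuting fundamental subgroups.
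\end{lemma}

\begin{proof}
Let $a$ be a matrix. If $\epsilon=+$, take a vector $v$ which is not an eigenvector, and a functional which vanishes on $v$ but on neither of $va^{\pm1}$. If $\epsilon=-$, we need an isotropic $v$ with $(v,va)\neq0$. Suppose there is none. Testing $u$, $v$ and $u+cv$, for a hyperbolic pair $u,v$ and $c^q=-c\neq0$, shows that the form $(\cdot,\cdot\,a)$ is a multiple of $(\cdot,\cdot)$ on every non-degenerate plane. Using an orthonormal basis, we see that $a$ is scalar.

Field and graph-field automorphisms normalize a fundamental subgroup without centralizing it, and so move one of its root subgroups to an opposite one. In a suitable basis (orthogonal if $\epsilon=-$), a graph involution is $A\mapsto B^{-1}A^{-T}B$, with $B$ diagonal or $B=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. In both cases consider the fundamental subgroup on the first two coordinates.
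\end{proof}

\emph{The choice of $z$.} Put $\cM=\bar V\oplus\bar V^*$. Let $\varphi$ raise coordinates to the $p$-th power, and let the linear map $\gamma$ interchange the basis of $\bar V$ with its dual basis. The elements of $\GL(\bar V)\varphi^i\gamma^j$ are said to have type $(p^i,(-1)^j)$. Let $F\in\{\varphi^f,\varphi^f\gamma\}$ have type $(q,\epsilon)$, and lift $y$ to an element of type $(q_0,\eta)$ commuting with $F$. A subspace $A\oplus A'$ of $\cM$, with $A\le\bar V$ and $A'\le\bar V^*$, is \emph{stable} if it is invariant under $z$ and $F$. We apply Lemma \ref{desc} with $\mathbf L=\SL(\bar V)$.

Suppose first that $\eta^e=\epsilon$. Then $z$ can descend to any $s\in\GL_n^\eta(q_0)$ with $\det s=\det s_1$. Put $k=n-2$.

(A) Take $s$ to be a scalar multiple of $J_2\oplus s'$, where $s'$ lies in the cyclic torus of order $q_0^k-\eta^k$ and has distinct eigenvalues, none equal to $1$. For $k\geq3$ we achieve this by making $|s'|$ divisible by a prime $\ell$ modulo which $\eta q_0$ has order $k$. By Zsigmondy's theorem $\ell$ exists unless $(\eta q_0,k)=(2,6)$ or $(-2,3)$. In those cases the scalars account for all determinants, and we let $s'$ generate the torus. For $k=1$ the choice is possible unless $q_0-\eta\in\{1,3\}$ and $\det s_1=1$.

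(B) In that remaining case $p=2$ and $n=3$, and we take $s=J_3$.

Suppose next that $\eta^e=-\epsilon$. Choose $i\in\{0,1\}$ so that $\sigma=ys_1^{-i}$ has type $(q_0,+)$. The elements $s\in\mathbf L^\sigma s_1$ are the bilinear forms of a given determinant on $V_0=\bar V^\sigma$. We may change basis, so only the determinant modulo squares matters. If $s$ has Gram matrix $B$, then $s^2$ acts as $B^{-T}B$. Apply Lemma \ref{desc} with $y'=\sigma s^i$ and $F'=s^{-1}y'^e$. Then $z^{2e}$ acts on $S$ as a conjugate of $s^2$, and the stable subspaces correspond to the $s^2$-invariant subspaces of $V_0$. We use the forms
\[
B_2=\begin{pmatrix}0&1\\-1&1\end{pmatrix}\ (p\text{ odd}),\qquad
B_3=\begin{pmatrix}0&0&1\\0&1&1\\1&0&0\end{pmatrix}\ (p=2),
\]
for which $s^2$ is conjugate to $-J_2$ and $J_3$ respectively. We also use the form $I_{2h}\colon(a,a')\mapsto\Tr(\theta aa'^{q_0^h})$ on $\F_{q_0^{2h}}$. For this form $s^2$ is irreducible if $\theta$ is primitive. If $p$ is odd and $h\geq2$, it is also irreducible when $\theta$ is the square of a primitive element, and this gives the other determinant.

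(C) For odd $p$, take $B_2\perp I_{n-2}$ or $B_2\perp(c)\perp I_{n-3}$, according as $n$ is even or odd, with the required determinant.

(D) For $p=2$, take $B_3\perp(1)\perp I_{n-4}$ or $B_3\perp I_{n-3}$, according as $n$ is even or odd.

In all four cases a power of $z$ is represented by a matrix with Jordan decomposition $z_uz_s$ of the following kind. We have $\bar V=V_1\oplus V_2$, where $V_1$ is the fixed space of $z_s$. The element $z_u$ is trivial on $V_2$, and acts on $V_1$ as $J_2$ or, for $p=2$ only, as $J_3$ or $J_3\oplus J_1$. So $\gen z$ contains a transvection $t=1+g_t\otimes v_t$. Write $\cM=\cM_1\oplus\cM_2$ accordingly, and $m_i=(v_i,g_i)$ for the components of $m=(v,g)\in\cM^F$.

Call $m$ \emph{good} if $g(v_t)g_t(v)\neq0$, if $m$ lies in no proper stable subspace, and if $g_2(v_2)\neq0$ when $n$ is even. Stable subspaces split along $\cM_1\oplus\cM_2$, so the two components can be chosen separately.

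If $z_u$ has one block on $V_1$, the first condition already implies that $m_1$ generates $\cM_1$. For $J_3\oplus J_1$, pass to $\cM_1/\cM_1(z_u-1)$. It has $q_0+1$ proper non-zero stable subspaces, one of which violates the first condition. There are $q^2>q_0$ choices of $\gen{v_1}\oplus\gen{g_1}$ satisfying that condition, so a suitable $m_1$ exists.

In case (A), $z$ permutes transitively the dual pairs of eigenlines of $z_s$ in $\cM_2$, so any $m_2$ with $g_2(v_2)\neq0$ generates $\cM_2$. In cases (C) and (D), $\cM_2$ is a sum of at most two non-isomorphic minimal stable subspaces, and is minimal if $n$ is even. Thus good vectors exist. Moreover, if $n$ is even or we are in case (A), then $m_2$ can be any vector with $g_2(v_2)\neq0$.

For good $m$, let $K_m\ni t$ be the fundamental subgroup whose centres lie in $\gen{v_t,v}$ and whose axes lie in $\gen{g_t,g}$.

\begin{lemma}\label{place}
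After conjugating $x$ by $S$, the group $J$ contains a transvection $t'=1+g\otimes v$ which is opposite to $t$ and lies in $K_m$ for some good $m$. It also contains two transvections whose weight is a generator. In case (A) with $q>2$ even, we may assume in addition that $\wt(t,t')\neq1$ or $g_2(v_2)\neq1$.
\end{lemma}

\begin{proof}
Suppose that $x$ is not of symplectic type, and take $X$ opposite to $X^x$. If $\lambda=\wt(u,u^x)$ for some $1\neq u\in X$, we can conjugate $x$ so that $t^x$ is any prescribed $t'$ with $\wt(t,t')=\lambda$. If $x$ induces an automorphism of odd order on $\F_q$, then $\lambda$ runs through a coset of the squares. We take it to be a generator and are done.

Otherwise $\epsilon=+$ and $e$ is even, so we are in case (A) or (B). Fix $\lambda$. In case (A), we can prescribe $v_2$ and $g_2$ freely, and then choose $v_1,g_1$ so that $g(v)=0$ and $\wt(t,t')=\lambda$. We have
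\[
\wt(t',t'^{z_s})=g_2\bigl(v_2(z_s-1)\bigr)\,g_2\bigl(v_2(z_s^{-1}-1)\bigr).
\]
As $q\geq4$, we can make both factors and $g_2(v_2)$ non-zero. At least two multiples of $g_2$ make the weight a generator, and one of them has $g_2(v_2)\neq1$. In case (B) we have $q\geq16$. The value $\theta=g(vz_u)$ is arbitrary and $\wt(t',t'^{z_u})=\theta(\theta+\lambda)$. This takes $q/2$ values, one of which is a generator.

Now let $x$ be of symplectic type, so that $n\geq6$ is even. We may assume $\dim V_2>2$. Indeed, this fails only in case (D) with $n=6$. There, if $e$ is odd we replace $y$ by $xy$ to reach case (A), and if $e$ is even then $S=U_6(4^j)$ and $\Out S$ is cyclic.

By Lemma \ref{opp} there is a transvection $t_1$ supported on $V_2$ such that $\wt(t_1,t_1^{z_s})$ is a non-zero generator. Let $K'$ be the fundamental subgroup containing this pair. Choose a good $m$ fixed by $K'$; then $K_m$ commutes with $K'$. The group $S$ is transitive on commuting pairs of fundamental subgroups, and the stabilizer of a pair induces $\mathrm{PGL}_2(q)^2$ on it. So we can conjugate $x$ to interchange $K_m$ and $K'$, with $t^x=t_1$. Take $t'=t_1^{z_sx}$.
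\end{proof}

Let $E$ be the group generated by the transvections in $J$. The centres and axes of $t$ and of the $z$-conjugates of $t'$ span a stable subspace containing $m$. Hence $E$ is absolutely irreducible, and we go through Theorem \ref{trans}.

Suppose that $E$ preserves a symplectic form. Then $z_u$ is an isometry, so it has no single block $J_3$. Also $z_s$ is a similarity fixing $t$ and $v_t$, and so is an isometry. Therefore $V_1\perp V_2$. Since $g$ is a multiple of $(\cdot,v)$, we get $g_2(v_2)=0$, a contradiction.

Suppose that $E$ is monomial. If $a=3$ then all weights lie in $\F_2$, so $q=2$ and $n\geq6$. It follows that the diagonal subgroup of $E$ is characteristic, and that $z_u$ and $z_s$ are monomial. A monomial $2$-element has no block $J_3$, so we are in case (A). Say $t$ interchanges the first two coordinates. As $z_s$ has odd order and fixes $v_t$, these two coordinates span $V_1$. So $t'$ interchanges one of them with a third, and $\wt(t,t')=g_2(v_2)=1$. By Lemma \ref{place} we have $q=2$. Then $a=3$ and $S=U_n(2)$ with $3\mid n$. The prime $\ell$ exceeds $k\geq4$, so an element of order $\ell$ in $\gen{z_s}$ is diagonal and non-scalar. It cannot normalize $E$.

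The group $3.A_6$ would force $S=L_3(4)$. The group $3.U_4(3).2$ would force $G=\Aut U_6(2)$. This group permutes the three classes of $U_4(3).2$ transitively \cite{atlas}, whereas $J$ normalizes $E$ and $JS=G$.

So $E$ is $\SL_n(q)$ or $\SU_n(q)$. Neither is conjugate into the other, and therefore $J\geq S$.

\subsection{Orthogonal groups in even characteristic}

It remains to consider $S=\mathrm P\Omega(V)$, where $(V,Q)$ is a quadratic space of dimension $n\geq6$ and $x,y$ are induced by semisimilarities. Modulo $S$ and the scalars, the semisimilarities form the direct product of a $2$-group and a cyclic group of odd order. So $x$ is an involution.

Let $p=2$. Then $V$ has plus type and $e$ is even, so $s_1\in\Omega(V_0)$. Write $\rho_a$ for the reflection in a vector $a$ with $Q(a)=1$; it is a transvection. Let $z$ descend to an orthogonal sum of two maps: a product of two distinct commuting reflections of a $4$-space, and an irreducible element on a space of minus type. Let $V=V_1\perp W$ be the corresponding decomposition, and let $z^e=tz_s$ be the Jordan decomposition.

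There is a unique singular vector $a_0$ such that $t=\rho_a\rho_{a+a_0}$ for all $a\in[V,t]$ with $Q(a)=1$. These vectors $a$ form an affine line in the direction $a_0$, on which $z$ acts as $\theta\mapsto\theta^{q_0}+\mu$ for some $\mu$. As $z^e$ acts trivially and $e$ is even, both $\mu$ and $\mu+1$ have trace $0$ over $\F_{q_0}$. By Hilbert's Theorem 90 we can choose $a$ so that $z$ interchanges $a$ and $a'=a+a_0$.

In a suitable hyperbolic basis, $x$ interchanges $e_i$ and $f_i$ for $i\le l$, fixes the other basis vectors, and is either linear with $l$ odd \cite{ase} or semilinear with $l\le1$. So it fixes $e_2+f_2$, and moves a non-singular point of $\gen{e_1,f_1}$ or of $\gen{e_3,f_3}$. By Witt's lemma there is therefore $\kappa\neq0$ with the following property. For any $b$ with
\[
Q(b)=1,\qquad(b,a)=0,\qquad(b,a')=\kappa,
\]
we can conjugate $x$ so that $t^x=\rho_a\rho_b$. The component $w$ of $b$ in $W$ is arbitrary, since $Q(b)$ can be corrected by adding a multiple of $a_0$.

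Choose $w$ with $(w,wz_s)\neq0$. We claim that we may also assume $(w,wz^i)\neq0$ for some odd $i$. If all these products vanish, put $w'=w+\theta wz_sz^{-1}$. Since $z_s\in\gen{z^2}$, there are constants $c_1,c_2$ with
\[
(w',w'z)=\theta^{q_0}(w,wz_s)+c_1\theta,\qquad(w',w'z_s)=(w,wz_s)+c_2\theta^2.
\]
Both are non-zero for all but at most $q_0+1<q$ values of $\theta$, which proves the claim. Now scale $w$ so that $(b,bz_s)=(w,wz_s)$ is a generator.

The vectors $a$, $a'$ and $bz^i$ span $V$. The vector $a'$ is not orthogonal to $bz^i$ for even $i$, and $a$ is not orthogonal to $bz^i$ for odd $i$. The span of the even translates of $b$ contains $w$, so it is not orthogonal to the span of the odd translates. Hence the reflections in all these vectors generate an absolutely irreducible group, which is $\mathrm O(V)$ by Theorem \ref{trans}. Finally, $J$ contains the product of any two of these reflections, so $J\geq\Omega(V)$.

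\subsection{Orthogonal groups in odd characteristic}

\begin{lemma}\label{four}
The involution $x$ stabilizes a non-degenerate $4$-space of plus type on which it is not scalar.
\end{lemma}

\begin{proof}
If $x$ is not linear, scale it so that $x^2=1$, and take the span of a non-degenerate $4$-space of fixed vectors. If $x$ is linear, then $x^2=c$ is scalar and $x$ has multiplier $\pm c$. If the multiplier is $c$ and $c$ is a square, then $V$ is the orthogonal sum of two eigenspaces. Take non-degenerate subspaces of these, of dimensions $3$ and $1$ (or $2$ and $2$, if both eigenspaces have dimension $3$), with suitable discriminants. In the other cases $V$ is an orthogonal or hermitian space of rank at least $3$ over $\F_q[x]$, and we take a hyperbolic plane over this algebra.
\end{proof}

The group $\Omega(V)$ is transitive on the $4$-spaces of plus type, and induces the full orthogonal group on each. So we may assume that $x$ and $y$ both stabilize a decomposition
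\[
V=(A\otimes B)\perp W,
\]
where $A=\gen{a,a'}$ and $B$ are symplectic planes, and that $x$ is not scalar on $A\otimes B$. We may also assume that $y=(y_A\otimes y_B)\perp y_W$, with $y_A$ fixing $a$ and $a'$. Put $k=\dim W\geq2$, and let $\tau\in\F_{q_0}$ be the multiplier of $y^e$.

Apply descent to $y_B$ and $y_W$, in $\SL_2$ and in the spin group. We obtain $l=(y_A\otimes l_B)\perp l_W\in Sy$. Here $l_B$ descends to any prescribed $s_B\in\GL_2(q_0)$ of determinant $\tau$, and $l_W$ descends to any prescribed $s_W$ in a certain coset $\cC$ of $\Omega(W_0)$, consisting of similarities with multiplier $\tau$.

We make some normalizations when $q_0=3$ and $\tau=1$. If $x$ is linear with non-square multiplier, we replace $y$ by $xy$ to get $\tau=-1$. So we may assume that $x$ is an isometry or is not linear. If moreover $q=3$, then $G=\mathrm{PO}(V)$ has index $4$ over $S$, and so $V$ and $W$ have square discriminant. In that situation, by passing to $xy$, we make $y$ improper if $k=2$, and proper if $k=4$ and $x$ is improper. The case $q=3$, $\tau=1$, $k=4$, with $x$ proper and $y$ improper, is called \emph{exceptional}.

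\begin{lemma}\label{choice}
Outside the exceptional case, there are semisimple $s_B$ and $s_W$ such that:
\begin{enumerate}
\item $s_B$ and $s_W$ have no common eigenvalue;
\item $l_B$ moves some $1$-space $\gen b$, and if $e=1$ then $\tr(s_B)^2/\tau$ is a generator;
\item $l_W$ has a non-singular cyclic vector $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a semisimple similarity \emph{basic} if all its proper invariant subspaces are totally singular. We first choose $s_W$.

\emph{Case 1: $k$ is odd.} Then $e$ is even. Take $s_W=c(1\perp g)$, where $c$ is a scalar and $g$ is a generator, or the square of a generator, of an irreducible cyclic torus of $\mathrm{SO}^-_{k-1}(q_0)$. These two choices have different spinor norms. The element $g$ is irreducible, unless $k=q_0=3$ and $g=-1$.

\emph{Case 2: $k=2h$ and $\cC$ is proper.} If $h=1$, every non-scalar element of $\cC$ is basic. If there is no such element, we take $s_W$ scalar; then $e\geq2$, because $y\notin S$.

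Let $h\geq2$. If $W_0$ has minus type, then $\cC$ meets $\F_{q_0^k}^*$ in a coset of a subgroup of order $(q_0^h+1)/2$. By Zsigmondy's theorem it contains an irreducible element. If $W_0$ has plus type, then $\cC$ contains the maps $(\xi,\tau/\xi)$ of $\F_{q_0^h}^2$ for all $\xi$ in one square class. Such a map is basic if $\xi$ has degree $h$ and is not Galois conjugate to $\tau/\xi$. For $h\geq3$ this holds when $\xi$ is primitive or the square of a primitive element. For $h=2$ and $q_0\geq5$, it holds after multiplying such a $\xi$ by an element of $\F_{q_0}^*$ to make its norm different from $\tau$.

For plus type with $h=2$ and $q_0=3$, write $s_W=g_1\otimes g_2$ with $g_i\in\GL_2(3)$. The coset is determined by the two determinants. If they are not both $1$, take one factor of order $8$ and the other of trace $0$. Then $s_W$ has characteristic polynomial $T^4+1$, and is basic or an orthogonal sum of two basic maps. If both are $1$, then $e\geq2$, and we take both factors of order $4$, which gives the eigenvalues $1,1,-1,-1$.

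\emph{Case 3: $\cC$ is improper.} Take $s_W=g'\perp g$, where $g'$ is an improper similarity of a plane, with characteristic polynomial $T^2-\tau$. If $k>2$, the map $g$ is irreducible on a space of minus type. As in Case 2, this is possible unless $k=4$, $q_0=3$ and $\tau=1$. In that situation $e=1$ is the exceptional case. If $e=2$, then $y^2$ is an improper isometry, so $V$ has minus type. Then $x$ is linear, hence an isometry, and $|\mathrm{PO}_8^-(9):S|=2$ makes $G/S$ cyclic, a contradiction. If $e\geq3$, we let $s_W$ be a reflection.

To verify (3), note that a vector is cyclic if and only if its primary components for $l_W^e$ are cyclic. On a basic summand every non-singular vector is cyclic. On a summand of dimension at most $e$ where $l_W^e$ is scalar, $l_W$ is a multiple of a Frobenius map, and any vector with $\F_{q_0}$-independent coordinates is cyclic. In a plane of this kind only $q_0+1$ points are not cyclic, and in the plane of $g'$ at most two are not. Such a plane therefore has a non-singular cyclic vector, unless it is a plane of plus type for $g'$ with $q=3$ and $\tau=1$; for $k=2$ our normalization excludes this. If there are several orthogonal summands, then $Q$ takes at least two values on the cyclic vectors of one of them. This follows by scaling if $q>3$, and from a basic summand of dimension at least $2$ if $q=3$. So (3) holds.

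Now consider the separable polynomials $T^2-cT+\tau$ over $\F_{q_0}$. At most one of them has a root which is an eigenvalue of $s_W$, except that two may do so when $s_W$ has polynomial $T^4+1$. If $q_0>3$, choose $c\neq0$ with $c^2\neq4\tau$ and $\F_p(c^2/\tau)=\F_{q_0}$; one of $\pm c$ serves as the trace of $s_B$. If $q_0=3$ and $\tau=-1$, there are three polynomials, and one of them serves. If $q_0=3$ and $\tau=1$, then $T^2+1$ serves unless $s_W$ has an eigenvalue of order $4$. That happens only when $k\le3$ and $e\geq2$, and then a scalar $s_B=\pm1$ serves. Finally, $l_B$ moves a $1$-space whenever $s_B$ is non-scalar or $e\geq2$.
\end{proof}

In the exceptional case, write $W=W'\perp W''$ with two planes of minus type. Let $s_W$ act as a reflection on $W'$ and with order $4$ on $W''$; both spinor norms are possible. Let $s_B$ have order $4$, let $b\neq0$ be arbitrary, and let $w$ be a cyclic vector of $W'$. Since $x$ is proper, the construction in Lemma \ref{four} leaves $x$ non-scalar on $W$. So $x$ does not stabilize every plane of minus type in $W$. These planes form one $\Omega(W)$-orbit, so after conjugating $x$ we may assume $W'x\neq W'$.

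In all cases, \emph{$w$ lies in no proper subspace of $W$ invariant under $l$ and $x$}. We complete the proof in four steps.

\emph{Step 1: the element $z$.} Put $K=\SL(A)$ and $K'=\SL(B)$. Let $X\le K$ consist of the maps $t_\mu\colon a\mapsto a$, $a'\mapsto a'+\mu a$, and let $Y\le K'$ be the root subgroup fixing $b$. For singular $v$ and $w'\in v^\perp$, let
\[
T(v,w')\colon v'\mapsto v'+(v',v)w'-(v',w')v-Q(w')(v',v)v
\]
be the Eichler transformation. The unipotent radical $U$ of the stabilizer of $a\otimes B$ has centre $X$, and $U/X\cong B\otimes W$. The eigenvalues of $l^e$ on $U/X$ are the numbers $\beta\beta'/\tau$, where $\beta$ and $\beta'$ are eigenvalues of $s_B$ and $s_W$. The eigenvalues of $s_B$ have product $\tau$, so none of these numbers is $1$. In the exceptional case this holds on $B\otimes W'$.

Put $u=T(a\otimes b,w)$. It follows that $ul$ is $U$-conjugate to $t_{\mu_0}l$ for some $\mu_0$. There are $2q/q_0$ elements $\mu$ with $\Tr_{\F_q/\F_{q_0}}(\mu+\mu_0)=\pm1$. If $e\geq2$, this exceeds the number of non-generators, and we choose $\mu$ to be a generator. Put
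\[
z_1=t_\mu l,\qquad z=uz_1.
\]
Then $z^e$ is $U$-conjugate to $t_{\pm1}l^e$, and $l^e$ is semisimple and centralizes $X$. Hence $t=t_1\in\gen z$.

\emph{Step 2: $J$ contains $u$ and $z_1$.} If $x$ normalizes $K$ and $K'$, it does not centralize both, so we can conjugate it to make $t'=t^x\in K\setminus X$. If $x$ interchanges $K$ and $K'$, conjugate it by $K'$ so that $t^x\in Y$. As $u$ centralizes $Y$, we have $t^{xz}=t^{xl}\in K'\setminus Y$, and then $t'=t^{xzx}\in K\setminus X$. In both cases we conjugate $x$ further by $X$ so that $t'$ fixes $a'$. (In the exceptional case, the conjugation by $\Omega(W)$ is performed last.)

By Dickson's theorem, $\gen{t,t'}$ contains the central involution $j$ of $K$. It commutes with $z_1$ and inverts $u$. So $zjz^{-1}j=u^2$, and $u,z_1\in J$.

\emph{Step 3: $J$ contains $K$ and $K'$.} Let $R$ and $R'$ be generated by the maps $T(v,w)$ with $v\in A\otimes b$ and $v\in a\otimes B$ respectively. Since $Q(w)\neq0$, these are Heisenberg groups of order $q^3$, with derived subgroups $Y$ and $X$. Moreover $R/Y\cong A$ as a $K$-module, and $R'/X\cong B$ as a $K'$-module. In particular $1\neq[u,u^{t'}]\in Y$, so $J$ meets both $Y$ and $Y^{z_1}\neq Y$ non-trivially.

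The $\F_p$-spans of $J\cap K$ and of $J\cap K'$ each contain two nilpotent matrices with different kernels. So each is a full matrix ring over a subfield. If $e\geq2$, the first contains the matrix units for the basis $a,a'$, and also the transvection $t'^{z_1}$, which fixes $a'+\mu^{q_0}a$. Its subfield is therefore $\F_q$. If $e=1$, the second is normalized by $l_B$. Its subfield then contains $\tr(s_B)^2/\tau$, and is $\F_q$.

As $u\in J\cap R\cap R'$, we conclude that $J$ contains $R$ or $R'$. But
\[
R\le J\ \Rightarrow\ K'=\gen{Y,Y^{z_1}}\le J\ \Rightarrow\ R'\le J\ \Rightarrow\ K=\gen{X,X^{t'}}\le J\ \Rightarrow\ R\le J.
\]

\emph{Step 4: conclusion.} Consider the vectors $w'\in W$ such that $T(v,w')\in J$ for all singular $v\in A\otimes B$. They form a subspace invariant under $l$ and $x$. It contains $w$, because $KK'$ is transitive on the non-zero singular vectors of $A\otimes B$. So it is $W$. These Eichler transformations and $KK'$ generate $\Omega(V)$, and hence $J\geq S$.

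This completes the proof of Proposition \ref{key}. \qed

\section{Generators and maximal subgroups}\label{appl}

\begin{proof}[Proof of Corollary \ref{isol}]
If $G=\gen{x,g_2,\dots,g_d}N$, apply Theorem \ref{main} with $H=\gen{x,g_2,\dots,g_{d-1}}$ and $y=g_d$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Let $M_G$ be the core of $M$, let $N/M_G$ be the socle of $G/M_G$, and put $d=d(G)$. By \cite[Theorem 1.3]{lmc}, the statement holds unless $G/M_G$ is monolithic with non-abelian socle and $G/N$ is not cyclic. In that case choose $g_1,\dots,g_d\in M$ which generate $G$ modulo $N$. Then $\gen{g_1,\dots,g_{d-1}}\not\le M_G$. By Theorem \ref{main}, we can change $g_d$ alone to obtain generators of $G$ modulo $M_G$. By Gasch\"utz's lemma, these can be multiplied by elements of $M_G$ so as to generate $G$. The first $d-1$ of them stay in $M$.
\end{proof}

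Theorem \ref{main} also applies to minimal normal subgroups of groups which are not monolithic.

\begin{corollary}
Let $N$ be a non-abelian minimal normal subgroup of a finite group $G$, and assume that $G/C_G(N)$ is not an epimorphic image of $G/N$. If $H\not\le C_G(N)$ and $G=\gen{H,y}N$, then $G=\gen{H,z}$ for some $z\in Ny$.
\end{corollary}

\begin{proof}
Theorem \ref{main}, applied to $G/C_G(N)$, gives $z\in Ny$ such that $J=\gen{H,z}$ satisfies $JC_G(N)=G$. So $J\cap N$ is normal in $G$. If it were trivial, then $J\cong G/N$ would map onto $G/C_G(N)$. Hence $N\le J$ and $J=G$.
\end{proof}

Finally, we show that the socle has to be non-abelian. Let $G=N\rtimes\SL_2(4)$ with $N=\F_4^2$, and let $x\in\SL_2(4)$ be an involution. There is $y$ with $G=\gen{x,y}N$. Since $|H^1(\SL_2(4),N)|=4$, the subgroup $N$ has $64$ complements. The four involutions in $Nx$ are conjugate under $N$, so $x$ lies in $16$ complements. Each of these is generated by $x$ and its unique element in $Ny$. They therefore account for all $16$ elements of $Ny$, and $\gen{x,z}\neq G$ for every $z\in Ny$.

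\begin{thebibliography}{99}
\bibitem{asc} M. Aschbacher and L. Scott, Maximal subgroups of finite groups, J. Algebra 92 (1985), 44--80.
\bibitem{ase} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over fields of even order, Nagoya Math. J. 63 (1976), 1--91.
\bibitem{bhr} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, The maximal subgroups of the low-dimensional finite classical groups, London Math. Soc. Lecture Note Ser. 407, Cambridge Univ. Press, 2013.
\bibitem{bur} T. C. Burness, Fixed point ratios in actions of finite classical groups, I, J. Algebra 309 (2007), 69--79.
\bibitem{bgh} T. C. Burness, R. M. Guralnick and S. Harper, The spread of a finite group, Ann. of Math. (2) 193 (2021), 619--687.
\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, Atlas of finite groups, Oxford Univ. Press, 1985.
\bibitem{cra} D. A. Craven, The maximal subgroups of the exceptional groups $F_4(p^n)$, $E_6(p^n)$ and ${}^2E_6(p^n)$ and related almost simple groups, Invent. Math. 234 (2023), 637--719; corrected version, arXiv:2103.04869.
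\bibitem{dl} E. Detomi and A. Lucchini, Probabilistic generation of finite groups with a unique minimal normal subgroup, J. Lond. Math. Soc. (2) 87 (2013), 689--706.
\bibitem{eb} S. Eberhard, Diameter of classical groups generated by transvections, arXiv:2308.07086.
\bibitem{fgg} J. Fulman, D. Garzoni and R. M. Guralnick, Probabilistic generation of finite almost simple groups, arXiv:2403.17291.
\bibitem{fg} J. Fulman and R. M. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, Trans. Amer. Math. Soc. 364 (2012), 3023--3070.
\bibitem{gls} D. Gorenstein, R. Lyons and R. Solomon, The classification of the finite simple groups, Number 3, Amer. Math. Soc., 1998.
\bibitem{gur} R. M. Guralnick, Generation of simple groups, J. Algebra 103 (1986), 381--401.
\bibitem{gk} R. M. Guralnick and W. M. Kantor, Probabilistic generation of finite simple groups, J. Algebra 234 (2000), 743--792.
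\bibitem{kan} W. M. Kantor, Subgroups of classical groups generated by long root elements, Trans. Amer. Math. Soc. 248 (1979), 347--379.
\bibitem{lls} R. Lawther, M. W. Liebeck and G. M. Seitz, Fixed point ratios in actions of finite exceptional groups of Lie type, Pacific J. Math. 205 (2002), 393--464.
\bibitem{li} C. H. Li, The finite primitive permutation groups containing an abelian regular subgroup, Proc. London Math. Soc. (3) 87 (2003), 725--747.
\bibitem{lsa} M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, Proc. London Math. Soc. (3) 63 (1991), 266--314.
\bibitem{lse} M. W. Liebeck and G. M. Seitz, A survey of maximal subgroups of exceptional groups of Lie type, in: Groups, combinatorics and geometry (Durham, 2001), World Scientific, 2003, 139--146.
\bibitem{lmc} A. Lucchini and P. Medina Capilla, Finite groups with the minimal generating set exchange property, arXiv:2506.01638.
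\bibitem{lm} A. Lucchini and F. Menegazzo, Generators for finite groups with a unique minimal normal subgroup, Rend. Sem. Mat. Univ. Padova 98 (1997), 173--191.
\bibitem{ln} A. Lucchini and D. Nemmi, On the connectivity of the generating and rank graphs of finite groups, arXiv:2405.16427.
\bibitem{mqr} N. E. Menezes, M. Quick and C. M. Roney-Dougal, The probability of generating a finite simple group, Israel J. Math. 198 (2013), 371--392.
\end{thebibliography}

\end{document}
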